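\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Zhong--Yang estimate on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{A lower bound for the first eigenvalue of the sub-Laplacian}\label{sec:main}

Let $(M,\theta)$ be a closed connected contact manifold of dimension $2n+1$, with Reeb field $T$ and contact distribution $H=\ker\theta$. Let $g$ be a metric on $H$ and $J$ an orthogonal almost complex structure on $H$ such that
\[
d\theta(v,w)=g(Jv,w),\qquad v,w\in H.
\]
The structure is called $K$-contact if the flow of $T$ preserves $g$. In that case the local quotients of $M$ by the flow are almost K\"ahler manifolds, and we write $\Ric^H$ for their Ricci tensor. The manifold is Sasakian when these quotients are K\"ahler, and $\Ric^H$ is then the Tanaka--Webster Ricci tensor.

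All integrals over $M$ are taken with respect to the probability measure $\mu$ proportional to $\theta\wedge(d\theta)^n$. The sub-Laplacian $\Delta_H=\dv\nabla_H$ has discrete spectrum and smooth eigenfunctions. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta_H$, and let $D$ be the Carnot--Carath\'eodory diameter of $M$.

On a closed Riemannian manifold of nonnegative Ricci curvature, Zhong and Yang \cite{ZY} proved $\lambda_1\ge\pi^2/D^2$, sharpening the work of Li and Yau \cite{LY}. We ask whether the same holds for $\Delta_H$ when $\Ric^H\ge0$. The Riemannian proofs do not apply directly, since no condition $CD(K,N)$ holds on a strictly sub-Riemannian manifold \cite{RS}. The Lichnerowicz estimate has had a CR counterpart since Greenleaf \cite{Gr}. For the diameter, the Poincar\'e inequality of Baudoin, Bonnefont and Garofalo \cite{BBG} gives $\lambda_1\ge c(n)/D^2$ with a non-sharp constant. E.~Milman \cite{Mi} obtained dimension-free bounds on the Heisenberg groups, where he loses a factor $4$, and on Sasakian manifolds under finer curvature hypotheses.

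We obtain the sharp constant in all dimensions $2n+1\ge81$.

\begin{theorem}\label{thm}
Let $M$ be a closed connected $K$-contact manifold, for instance a Sasakian manifold, of dimension $2n+1$ with $\Ric^H\ge0$. If $n\ge40$, then
\begin{equation}\label{ZY}
\lambda_1\ge\frac{\pi^2}{D^2}.
\end{equation}
For every $n\ge1$,
\begin{equation}\label{all}
\lambda_1\ge\frac{n}{n+1}\,\frac{\pi^2}{D^2}.
\end{equation}
\end{theorem}

Section \ref{sec:sharp} shows that $\pi^2$ cannot be replaced by a larger constant in any dimension. Our argument does not decide whether \eqref{ZY} holds for $n\le39$. The number $40$ comes from the method, and we attach no geometric meaning to it.

\begin{proof}
The field $T$ commutes with $\Delta_H$ and is skew-symmetric on its eigenspaces. After complex conjugation if necessary, we can therefore choose a nonzero $u=f+ih$ with
\begin{equation}\label{u}
\Delta_Hu=-\lambda_1u,\qquad Tu=iku,\qquad k\ge0.
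\end{equation}
We first record two identities. The first is the familiar lower bound by the lowest Landau level.

\begin{proposition}\label{flux}
Let $j=2g(J\nabla_Hf,\nabla_Hh)$. Then
\[
\int j=nk\int|u|^2,\qquad 2\int|u|^2j=nk\int|u|^4.
\]
In particular $nk\le\lambda_1$.
\end{proposition}

To see this, let $\phi$ be a smooth function. The contraction of $\theta\wedge(d\theta)^n$ with $J\nabla_H\phi$ is $n\,\theta\wedge d\phi\wedge(d\theta)^{n-1}$. Taking the exterior derivative gives $\dv(J\nabla_H\phi)=nT\phi$. Put $V=fJ\nabla_Hh-hJ\nabla_Hf$. Since $Tf=-kh$ and $Th=kf$,
\[
\dv V=nk|u|^2-j,\qquad g(\nabla_H|u|^2,V)=-|u|^2j.
\]
The identities follow by integrating $\dv V$ and $\dv(|u|^2V)$. The last assertion follows from
\begin{equation}\label{j}
|j|\le2|\nabla_Hf\wedge\nabla_Hh|\le|\nabla_Hu|^2.
\end{equation}

Next consider the canonical variation $g_\kappa=g+2\kappa\,\theta^2$, $\kappa>0$, whose use in sub-Riemannian comparison is standard (see \cite{BGKT}). The Reeb flow acts by isometries of $g_\kappa$. The normalized volume is $\mu$, the diameter is at most $D$, and the Laplacian is $\Delta_H+T^2/(2\kappa)$. By O'Neill's formulas \cite[9.70]{Be}, the Ricci tensor equals $\Ric^H-\kappa g$ on $H$ and $n\kappa$ on a unit vertical vector. The mixed terms vanish, because the fundamental form of an almost K\"ahler manifold is coclosed. Hence
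\begin{equation}\label{ric}
\Ric(g_\kappa)\ge-\kappa g_\kappa .
\end{equation}

We use the following comparison \cite[Theorem 1.1]{AN}; see also \cite{CW,BQ}. On a closed manifold of diameter $d$ with $\Ric\ge a$, $a\in\mathbb R$, every positive eigenvalue is at least the first positive Neumann eigenvalue $\bar\lambda$ of $y''-asy'=-\bar\lambda y$ on $[-d/2,d/2]$. As in \cite[Section 3]{AN}, the function $z=e^{-as^2/4}y'$ vanishes at the endpoints and solves
\[
-z''+\tfrac14a^2s^2z=(\bar\lambda-\tfrac a2)z .
\]
So $\bar\lambda\ge\pi^2/d^2+a/2$, whatever the sign of $a$. Since $u$ is an eigenfunction of $g_\kappa$, we get
\[
\lambda_1+\frac{k^2}{2\kappa}\ge\frac{\pi^2}{D^2}-\frac\kappa2 .
\]
If $k=0$, letting $\kappa\to0$ gives \eqref{ZY} in every dimension. If $k>0$, the choice $\kappa=k$ gives $\lambda_1+k\ge\pi^2/D^2$, and \eqref{all} follows from Proposition \ref{flux}. The remaining case of \eqref{ZY}, namely $k>0$ and $n\ge40$, is Proposition \ref{key} below.
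\end{proof}

\section{Sharpness of the constant}\label{sec:sharp}

Fix $n\ge1$ and a positive integer $L$. Let $B$ be the flat torus $\mathbb R^{2n}/(L\mathbb Z\oplus\mathbb Z^{2n-1})$, with $x_1$ as the long coordinate. The K\"ahler form $\sum dx_i\wedge dy_i$ has integer periods. It is therefore the curvature of a connection $\theta$ on a principal $\mathbb R/\mathbb Z$-bundle $M_L\to B$. This is a Sasakian manifold with $\Ric^H=0$.

The function $\cos(2\pi x_1/L)$ shows that $\lambda_1\le4\pi^2/L^2$. Any two fibres are joined by the horizontal lift of a geodesic of $B$, of length at most $L/2+n$. Any two points of one fibre are joined by the lift of a square of area at most $1$ in an $(x_1,y_1)$-plane. Thus $D\le L/2+n+4$, and
\[
\lambda_1D^2\le\pi^2\Big(1+\frac{2n+8}{L}\Big)^2 .
\]
Letting $L\to\infty$ shows that the constant in \eqref{ZY} is optimal.

\section{A fourth moment estimate}\label{sec:four}

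The passage to $g_k$ lost an amount $k$, and we now recover it. If the Riemannian estimate is nearly attained by $u$, then $|u|$ is nearly constant in $L^2$. On the other hand, Proposition \ref{flux} forces $|u|$ to fluctuate by an amount proportional to $nk$. For large $n$ the second effect wins.

The first effect is measured by the following inequality, which is proved in Section \ref{sec:1d}.

\begin{proposition}\label{quartic}
Let $N$ be a closed connected Riemannian manifold of diameter at most $\pi$ with $\Ric\ge-\kappa$, where $0<\kappa\le\frac1{40}$. Put $\omega=1-\frac3{10}\kappa$. If $f$ is a smooth real function and some isometry of $N$ takes $f$ to $-f$, then
\[
\int_N\big(|\nabla f|^4+6\omega^2f^2|\nabla f|^2-3\omega^4f^4\big)\ge0 .
\]
\end{proposition}

\begin{proposition}\label{key}
In the setting of Theorem \ref{thm}, suppose that $n\ge40$ and that \eqref{u} holds with $k>0$. Then $\lambda_1D^2>\pi^2$.
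\end{proposition}

\begin{proof}
Multiplying $\theta$ and $g$ by the same constant preserves the hypotheses and the product $\lambda_1D^2$. So we may assume $\lambda_1=1$, and then $k\le1/n\le1/40$. Suppose that $D\le\pi$. Normalize $\int|u|^2=1$ and put
\[
\Lambda=1+\frac k2,\qquad \eta=\frac k\Lambda,\qquad \beta=\int|u|^4 .
\]
In this proof $\nabla$, $\Delta$ and $|\cdot|$ refer to the metric $\Lambda g_k$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Then $\Delta u=-u$, and $\Ric\ge-\eta$ by \eqref{ric}. Since $\lambda_1=1$ and the $g_k$-gradient is at least as long as the horizontal one,
\begin{equation}\label{poin}
\|\phi\|^2\le\Lambda\|\nabla\phi\|^2\qquad\text{whenever }\int\phi=0 .
\end{equation}
Because $k>0$, each function $f_t=\re(e^{it}u)$ is the composition of $f$ with an isometry, namely the Reeb flow at time $t/k$. In particular this holds for $f_\pi=-f$. Averaging over $t$, and integrating $f^3\Delta f$ by parts, we find
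\begin{equation}\label{f4}
\int f^4=\tfrac38\beta,\qquad \int f^2|\nabla f|^2=\tfrac13\int f^4 .
\end{equation}
Let $P=|\nabla f|^2+f^2$, the function used in the gradient estimate of \cite{LY}, and define
\[
X=\int\big(f^4-|\nabla f|^4\big),\qquad Y=\|\nabla P\|^2,\qquad Z=4\int|\nabla f\wedge\nabla h|^2 .
\]

\smallskip
\emph{Step 1: an upper bound for $X$.}
Apply Proposition \ref{quartic} to $(M,g_k)$ with $\kappa=k$, and put $\ell=\omega^2/\Lambda$. After rescaling and using \eqref{f4}, we obtain
\[
\int|\nabla f|^4\ge(3\ell^2-2\ell)\int f^4\ge(4\ell-3)\int f^4 .
\]
Since $\omega^2\ge1-0.6\,k$, we have $1-\ell\le1.1\,\eta$. Hence
\begin{equation}\label{X}
X\le1.65\,\eta\beta .
\end{equation}

\smallskip
\emph{Step 2: an upper bound for $Y$.}
Let $W=\frac12\nabla|\nabla f|^2$, so that $|W|\le|\nabla f|\,|\nabla^2f|$. Multiply Bochner's inequality
\[
\tfrac12\Delta|\nabla f|^2\ge|\nabla^2f|^2-(1+\eta)|\nabla f|^2
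\]
by $|\nabla f|^2$ and integrate. This gives $3\|W\|^2\le(1+\eta)\int|\nabla f|^4$. Another integration by parts gives
\[
2\int f\langle W,\nabla f\rangle=\int f^2|\nabla f|^2-\int|\nabla f|^4 .
\]
Since $\nabla P=2(W+f\nabla f)$, these relations and \eqref{f4} yield
\[
Y\le\tfrac83X+\tfrac43\eta\int|\nabla f|^4=\big(\tfrac83-\tfrac43\eta\big)X+\tfrac12\eta\beta .
\]
By \eqref{X},
\begin{equation}\label{Y}
Y\le4.9\,\eta\beta .
\end{equation}

\smallskip
\emph{Step 3: averaging over the phase.}
Put
\[
\sigma=|u|^2-1,\qquad r=\sigma+\tfrac14\Delta\sigma,\qquad \Xi=\langle\nabla u,\nabla u\rangle+u^2,\qquad \xi=\tfrac18\|\Xi\|^2,
\]
where the inner product is extended complex bilinearly. The functions $\sigma$ and $r$ have mean zero. So does $\Xi$, because $T\Xi=2ik\Xi$. Also $\beta=1+\|\sigma\|^2$.

From $\Delta|u|^2=2|\nabla u|^2-2|u|^2$ we get $|\nabla u|^2+|u|^2=2(1+r)$. Consequently
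\[
|\nabla f_t|^2+f_t^2=1+r+\tfrac12\re(e^{2it}\Xi).
\]
The $L^2$ norms of this function and of its gradient do not depend on $t$. Averaging their squares over $t$ gives
\[
\|P\|^2=1+\|r\|^2+\xi,\qquad Y=\|\nabla r\|^2+\tfrac18\|\nabla\Xi\|^2 .
\]
By \eqref{f4} we also have $\|P\|^2=\beta-X$. Together with \eqref{poin} for $\Xi$, this shows
\begin{equation}\label{XY}
X=\|\sigma\|^2-\|r\|^2-\xi,\qquad \|\nabla r\|^2+\xi\le\Lambda Y .
\end{equation}
Applying \eqref{poin} to $r$ as well, we get $\|r\|^2+\xi\le\Lambda Y$, and therefore
\begin{equation}\label{sigma}
\|\sigma\|^2\le X+\Lambda Y .
\end{equation}

To compute $Z$, apply Lagrange's identity to the vectors $(\nabla f,f)$ and $(\nabla h,h)$ in $T_xM\oplus\mathbb R$:
\[
4(1+r)^2-|\Xi|^2=4|\nabla f\wedge\nabla h|^2+4|f\nabla h-h\nabla f|^2 .
\]
Here $|f\nabla h-h\nabla f|^2=|u|^2|\nabla u|^2-\frac14|\nabla\sigma|^2$, and $\int|u|^2|\nabla u|^2=\beta-\frac12\|\nabla\sigma\|^2$. Thus
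\begin{equation}\label{Z}
Z=4\|r\|^2-4\|\sigma\|^2+3\|\nabla\sigma\|^2-8\xi .
\end{equation}

\smallskip
\emph{Step 4: a spectral inequality.}
We claim that
\begin{equation}\label{spec}
6\|\sigma\|^2+Z\le16X+8\Lambda Y .
\end{equation}
By \eqref{XY} and \eqref{Z}, the terms in $\xi$ cancel, and the right side minus the left side is at least
\[
14\|\sigma\|^2-3\|\nabla\sigma\|^2-20\|r\|^2+8\|\nabla r\|^2 .
\]
Expand $\sigma$ in eigenfunctions of $-\Delta$. On the eigenspace with eigenvalue $4(1+t)$ we have $r=-t\sigma$. There the quadratic form above is $\|\sigma\|^2$ times
\[
32t^3+12t^2-12t+2=2(4t-1)^2\big(t+\tfrac78\big)+\tfrac14 .
\]
By \eqref{poin}, every eigenvalue that occurs is at least $1/\Lambda>1/2$. So $t>-7/8$, and the claim follows.

\smallskip
\emph{Step 5: conclusion.}
Orthogonal projection onto $H$ does not increase area, so \eqref{j} gives $\|j\|^2\le\Lambda^2Z$. By Proposition \ref{flux},
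\[
n\eta\,\big(1-\|\sigma\|^2\big)=n\eta(2-\beta)=-\frac2\Lambda\int\sigma j\le2\|\sigma\|^2+\tfrac12Z .
\]
Since $n\eta\le1$, we deduce from \eqref{spec}, \eqref{X} and \eqref{Y} that
\[
n\eta\le3\|\sigma\|^2+\tfrac12Z\le8X+4\Lambda Y\le(13.2+19.6\,\Lambda)\,\eta\beta .
\]
Now $\Lambda\le81/80$, so $13.2+19.6\,\Lambda<33.1$. By \eqref{sigma},
\[
\beta-1\le(1.65+4.9\,\Lambda)\,\eta\beta\le6.55\,k\beta<\tfrac16\beta,
\]
so $\beta<1.2$. Dividing by $\eta>0$, we find $n<33.1\times1.2<40$. This is a contradiction.
\end{proof}

\section{The quartic inequality on an interval}\label{sec:1d}

It remains to prove Proposition \ref{quartic}. We reduce it to an interval by localization, a method that goes back to Payne and Weinberger \cite{PW}. On the interval we use a Pr\"ufer angle, as in Valtorta's treatment of the $p$-Laplacian \cite{Va}. Throughout, $0<\kappa\le\frac1{40}$, $\omega=1-\frac3{10}\kappa$, and
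\[
\mathcal L(y,p)=p^4+6\omega^2y^2p^2-3\omega^4y^4 .
\]

\begin{lemma}\label{needle}
Let $I=[s_-,s_+]\subset[-\frac\pi2,\frac\pi2]$, and let $\psi$ be a smooth positive function on $I$ with $(\log\psi)''\le\kappa$. There is $s_0\in I$ such that
\[
\int_I\mathcal L(F,F')\,\psi\,ds\ge0
\]
for every Lipschitz function $F$ with $F(s_0)=0$.
\end{lemma}

\begin{proof}
Put $b=\psi'/\psi$ and
\[
S(\varphi)=\tfrac13\sin\varphi\cos\varphi\,(1+2\cos^2\varphi)=\tfrac16\sin2\varphi\,(2+\cos2\varphi).
\]
By the Cauchy--Schwarz inequality, $|S|\le\sqrt5/6<3/8$. Let $\varphi$ solve
\[
\varphi'=\omega-b\,S(\varphi),\qquad \varphi(s_-)=0 .
\]
At each multiple of $\pi/2$ we have $\varphi'=\omega$, so $\varphi$ crosses such a value at most once, and does so upwards.

We first show that $\varphi<\pi$ on $I$. Otherwise there are $s_0<s_1$ in $I$ with $\varphi(s_0)=\pi/2$ and $\varphi(s_1)=\pi$. The function $b-\kappa s$ is nonincreasing; let $c$ be its value at $s_0$. Since $S(\varphi)\ge0$ on $[s_-,s_0]$ and $S(\varphi)\le0$ on $[s_0,s_1]$, we have $bS\ge(c+\kappa s)S$ on $[s_-,s_1]$. Using $1+x\le e^x$, we get
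\[
\varphi'\le\omega-cS(\varphi)+\tfrac38\kappa|s|\le\omega\exp\Big(\frac{3\kappa|s|}{8\omega}-\frac{cS(\varphi)}{\omega}\Big).
\]
The function $S$ has mean zero on $[0,\pi]$. With $a=3\pi\kappa/(16\omega)$, Jensen's inequality therefore gives
\[
\pi\le\int_0^\pi e^{cS(\varphi)/\omega}\,d\varphi\le\omega\int_{-\pi/2}^{\pi/2}e^{3\kappa|s|/(8\omega)}\,ds=\pi\omega\,\frac{e^a-1}{a}.
\]
But $a<1/2$, and so
\[
\omega\,\frac{e^a-1}{a}\le\omega\Big(1+\frac a2+\frac{a^2}5\Big)\le1-0.005\,\kappa+0.08\,\kappa^2<1 .
\]
This contradiction shows that $\varphi<\pi$.

Let $s_0$ be the point where $\varphi=\pi/2$, or $s_0=s_+$ if there is no such point. Away from $s_0$ put $\tau=-\omega\tan\varphi$ and $\Psi=\tau(\tau^2+3\omega^2)$. The equation for $\varphi$ is equivalent to
\[
\Psi'+b\Psi=-3(\tau^2+\omega^2)^2 .
\]
Since $\mathcal L(F,p)$ is convex in $p$, it lies above its tangent line at $p=\tau F$. Hence
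\[
\psi\,\mathcal L(F,F')\ge\psi\big(4\Psi F^3F'-3(\tau^2+\omega^2)^2F^4\big)=(\psi\Psi F^4)'
\]
almost everywhere. Integrate this on each side of $s_0$. The boundary terms at $s_0$ vanish, because $\Psi=O(|s-s_0|^{-3})$ and $F^4=O(|s-s_0|^4)$. At $s_-$ we have $\Psi=0$. If $s_0<s_+$, then $\pi/2<\varphi(s_+)<\pi$, so $\Psi(s_+)>0$. The integral is therefore nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quartic}]
We use Klartag's needle decomposition \cite[Theorem 1.2]{Kl}, in the following form. Let $N$ be closed and connected with $\Ric\ge-\kappa$, and let $G$ be an integrable function with $\int_NG=0$. Then the volume measure is a mixture $\int\mu_\alpha\,d\nu(\alpha)$ such that, for almost every $\alpha$,
\begin{itemize}
\item[(i)] $\int G\,d\mu_\alpha=0$;
\item[(ii)] $\mu_\alpha$ is either a point mass or a measure $\psi(s)\,ds$ on an open minimizing geodesic segment, parametrized by arclength, where $\psi$ is smooth and positive and $(\log\psi)''\le\kappa$.
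\end{itemize}

Put $E=\mathcal L(f,|\nabla f|)$ and $G=\operatorname{sign}(f)\,E$. The isometry taking $f$ to $-f$ shows that $\int_NG=0$. By (i), the two numbers
\[
E_\alpha^\pm=\int_{\{\pm f>0\}}E\,d\mu_\alpha
\]
are equal. We claim that one of them is nonnegative. For a point mass this is clear, since one of them is zero.

Otherwise the segment has length at most $\pi$, and we may parametrize it by a subinterval of $[-\frac\pi2,\frac\pi2]$. Apply Lemma \ref{needle} on a compact subinterval. One of the functions $f_+$ and $f_-$ vanishes at $s_0$, and $|f'|\le|\nabla f|$ along the geodesic. So one of the two corresponding integrals of $E$ over this subinterval is nonnegative. Exhausting the segment by compact subintervals proves the claim.

It follows that $E^+_\alpha=E^-_\alpha\ge0$. Also $E\ge0$ wherever $f=0$. Hence $\int E\,d\mu_\alpha\ge0$ for almost every $\alpha$, and integration with respect to $\nu$ completes the proof.
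\end{proof}

\begin{thebibliography}{BGKT}

\bibitem[AN]{AN} B.~Andrews and L.~Ni, \emph{Eigenvalue comparison on Bakry-Emery manifolds}, Comm. Partial Differential Equations \textbf{37} (2012), 2081--2092.

\bibitem[BQ]{BQ} D.~Bakry and Z.~Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. \textbf{155} (2000), 98--153.

\bibitem[BBG]{BBG} F.~Baudoin, M.~Bonnefont and N.~Garofalo, \emph{A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality}, Math. Ann. \textbf{358} (2014), 833--860.

\bibitem[BGKT]{BGKT} F.~Baudoin, E.~Grong, K.~Kuwada and A.~Thalmaier, \emph{Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper 130.

\bibitem[Be]{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CW]{CW} M.-F.~Chen and F.-Y.~Wang, \emph{General formula for lower bound of the first eigenvalue on Riemannian manifolds}, Sci. China Ser. A \textbf{40} (1997), 384--394.

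\bibitem[Gr]{Gr} A.~Greenleaf, \emph{The first eigenvalue of a sub-Laplacian on a pseudo-Hermitian manifold}, Comm. Partial Differential Equations \textbf{10} (1985), 191--217.

\bibitem[Kl]{Kl} B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1180.

\bibitem[LY]{LY} P.~Li and S.-T.~Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36} (1980), 205--239.

\bibitem[Mi]{Mi} E.~Milman, \emph{The quasi curvature-dimension condition with applications to sub-Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{74} (2021), 2628--2674.

\bibitem[PW]{PW} L.~E.~Payne and H.~F.~Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem[RS]{RS} L.~Rizzi and G.~Stefani, \emph{Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries}, J. Funct. Anal. \textbf{285} (2023), 110099.

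\bibitem[Va]{Va} D.~Valtorta, \emph{Sharp estimate on the first eigenvalue of the $p$-Laplacian}, Nonlinear Anal. \textbf{75} (2012), 4974--4994.

\bibitem[ZY]{ZY} J.-Q.~Zhong and H.-C.~Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A \textbf{27} (1984), 1265--1273.

\end{thebibliography}
\end{document}
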